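\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\uep}{u_{\ep}}
\newcommand{\cep}{c_{\ep}}
\newcommand{\Fep}{E_{\ep}^{**}}
\newcommand{\phiep}{\varphi_{\ep}}
\newcommand{\phieps}{\varphi_{\ep}^{**}}
\newcommand{\Rc}{\widehat{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\paragraph{\textmd{\emph{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Sharp convergence rates from a regularized Perona-Malik equation to the total variation flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

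\begin{document}
\maketitle

\begin{abstract}
Colombo and Gobbino showed that suitably accelerated solutions $\uep$ of Guidotti's regularization of the Perona-Malik equation tend to a solution $u$ of the total variation flow. We determine the speed of this convergence, uniformly in time, on Lipschitz domains of any dimension. The error is $O(1/|\log\ep|)$ if and only if the initial datum satisfies a logarithmic regularity condition. It is $o(1/|\log\ep|)$ only for constant data, and we compute its leading term.

This term comes from an error in the time scale. For a suitable $\cep\to1$, and for bounded data of bounded variation, the distance between $\uep(t)$ and $u(\cep t)$ is $O(\sqrt{\ep|\log\ep|})$. On convex or $C^{1,1}$ domains it is $O(\sqrt\ep)$, which is optimal for every datum with a jump.

\medskip
\noindent{\bf Mathematics Subject Classification:} 35K55, 35B25, 35K90.
\end{abstract}

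\section{Introduction}

The equation
\begin{equation}\label{eqn:PM}
U_{t}=\dv\left(\frac{\nabla U}{1+|\nabla U|^{2}}\right)+\delta\,\Delta U
\qquad (x,t)\in\Omega\times(0,+\infty)
\end{equation}
reduces for $\delta=0$ to the image denoising model of P.~Perona and J.~Malik~\cite{PM}. The term with $\delta>0$ was added by P.~Guidotti~\cite{Gui}. For small $\delta$ the equation is still forward-backward, but it has global solutions in the sense of Young measures.

M.~Colombo and M.~Gobbino~\cite{CG} found the time scale in which these solutions have a nontrivial limit. If $\delta=\ep^2|\log\ep|/2$, then $\uep(t):=U(t/(\ep|\log\ep|))$ is formally the gradient-flow of
\begin{equation}\label{defn:Eep}
E_\ep(y):=\int_\Omega\phiep(|\nabla y|)\,dx,
\qquad
\phiep(\sigma):=\frac{\log(1+\sigma^2)}{2\ep|\log\ep|}+\frac\ep4\,\sigma^2 .
\end{equation}
They proved that $\uep(t)$ converges in $L^2(\Omega)$, uniformly for $t\ge0$, to the solution $u(t)$ of the total variation flow $u_t=\dv(\nabla u/|\nabla u|)$. Their proof relies on compactness and Gamma-convergence, and gives no rate. We are not aware of any later quantitative version.

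Here we find the rate. Under a weak assumption on the initial datum, satisfied by all functions in $H^s(\Omega)$ with $s>0$, we show that
\begin{equation}\label{intro:exp}
\uep(t)=u(t)+\frac{\log2}{2|\log\ep|}\,t\,u'(t)+o\left(\frac1{|\log\ep|}\right).
\end{equation}
We also characterize the data in $L^2(\Omega)$ for which the error is $O(1/|\log\ep|)$, and we show that only constant data do better. The convergence is therefore very slow. On the other hand, a linear change of time removes the logarithmic terms to all orders. There is a number $\cep$, depending only on $\ep$, such that
\begin{equation}\label{intro:sharp}
C^{-1}\sqrt\ep\le\sup_{t\ge0}\|\uep(t)-u(\cep t)\|_{L^2(\Omega)}\le C\sqrt\ep
\end{equation}
whenever $\Omega$ is convex or $C^{1,1}$ and the datum is a bounded $BV$ function with a jump. The upper bound needs no jump, and it holds on every Lipschitz domain with an extra factor $|\log\ep|^{1/2}$.

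The proof of the upper bound has three steps. In the first one we study the convexification of $\phiep$. It is affine, with slope $\cep$, from a point $a=O(\ep|\log\ep|)$ to a point close to $2/\ep$. After division by $\cep$, the flux thus differs from that of the total variation only for very large and for very small gradients.

The second step deals with large gradients. It is natural to test the approximating problem with a smoothed version of $u$ having almost the same total variation. This was done for finite elements by S.~Bartels, R.~H.~Nochetto and A.~J.~Salgado~\cite{BNS}, and in our setting it would lead to the exponent $1/4$. We reach $1/2$ by smoothing both solutions, through an $L^2$ analogue of Kuznetsov's doubling of variables for conservation laws~\cite{Kuz}.

The third step deals with small gradients, where the integrand resembles the Huber regularization of $|\sigma|$ with parameter $a$. The usual error bound for regularizations of this kind is $O(\sqrt a)$, as in the work of X.~Feng, M.~von Oehsen and A.~Prohl~\cite{FOP}. Since $a\gg\ep$, this is not enough for (\ref{intro:sharp}). We show that the error is actually bounded by a power of $a$ strictly larger than $1/2$. The proof splits the dissipation according to the level sets of the error, and uses an $H^1$ estimate for the modulus of the flux.

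Other approximations of the Perona-Malik equation behave differently. For their slow time behavior we refer to~\cite{BF,CG2}, and for recent progress on De Giorgi's conjecture about the fourth order regularization we refer to~\cite{CFP}. Error bounds in terms of a modulus of smoothness of the datum, similar in spirit to our Theorem~\ref{thm:L2}, are proved in~\cite{DM} for discretizations of the stationary Rudin-Osher-Fatemi model.

Section~\ref{sec:statements} contains the statements. In Section~\ref{sec:comp} we carry out the second and third step for a general class of convex integrands. In Section~\ref{sec:proofs} we return to $\phiep$ and prove the theorems.

\section{Notations and statements}\label{sec:statements}

A \emph{Lipschitz domain} is a bounded connected open set $\Omega\subseteq\re^n$, $n\ge1$, with Lipschitz boundary. We denote the norm of $L^p(\Omega)$ by $\|\cdot\|_p$, and the scalar product of $L^2(\Omega)$ by $\langle\cdot,\cdot\rangle$. The total variation of $y$ in $\Omega$ is $TV(y)$, and the jump set of $y\in BV(\Omega)$ is $J_y$. Let $\phieps$ be the convexification of $\phiep$. We set
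$$\Fep(y):=\int_\Omega\phieps(|\nabla y|)\,dx$$
for $y\in H^1(\Omega)$, and $\Fep(y):=+\infty$ for all other $y\in L^2(\Omega)$.

Given $u_0\in L^2(\Omega)$, we call $\uep$ and $u$ the gradient-flows in $L^2(\Omega)$ of $\Fep$ and $TV$ with initial datum $u_0$. This encodes Neumann boundary conditions. As explained in~\cite[Section~2]{CG}, $\uep$ is the Young measure solution associated with (\ref{defn:Eep}). We normalize as in the energy of~\cite{CG}, so that the Laplacian has coefficient $\ep/2$ in the rescaled equation. Time derivatives are always right derivatives, which exist for every $t>0$.

The result we improve is the following.

\begin{thmbibl}[Colombo and Gobbino~\cite{CG}]\label{thm:CG}
If $\Omega$ is a bounded extension domain and $u_0\in L^2(\Omega)$, then
$$R(\ep):=\sup_{t\ge0}\|\uep(t)-u(t)\|_2\to0\qquad\mbox{as }\ep\to0^+.$$
\end{thmbibl}

In~\cite{CG} the flow $\uep$ may start from a datum $u_{0\ep}\to u_0$. Since the flows are contractions, this changes every error considered below by at most $\|u_{0\ep}-u_0\|_2$. We therefore take $u_{0\ep}=u_0$.

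Let $\Pi_\Lambda$ be the orthogonal projection onto the span of the eigenfunctions of the Neumann Laplacian with eigenvalue at most $\Lambda^2$. We measure the regularity of $u_0$ by
$$\omega(h):=\|u_0-\Pi_{1/h}u_0\|_2 .$$
On a rectangle this is the tail of the cosine series of $u_0$. For every $u_0\in L^2(\Omega)$ we have $\omega(h)\to0$ as $h\to0^+$. Moreover $\omega(h)\le\|u_0-y\|_2+h\|\nabla y\|_2$ for every $y\in H^1(\Omega)$. It follows that $\omega(h)=O(h^s)$ if $u_0\in H^s(\Omega)$ with $s\in(0,1]$, and $\omega(h)=O(h^{1/2})$ if $u_0\in BV(\Omega)\cap L^\infty(\Omega)$.

\begin{thm}[Exact rate of convergence]\label{thm:main}
Let $\Omega$ be a Lipschitz domain, and let $u_0\in L^2(\Omega)$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item \emph{(Characterization)} We have $R(\ep)=O(1/|\log\ep|)$ as $\ep\to0^+$ if and only if $\omega(h)=O(1/|\log h|)$ as $h\to0^+$.
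\item \emph{(Leading term)} If $\omega(h)=o(1/|\log h|)$, then (\ref{intro:exp}) holds in $L^2(\Omega)$ for every $t>0$, and
\begin{equation}\label{th:limit}
\lim_{\ep\to0^+}|\log\ep|\,R(\ep)=\frac{\log2}{2}\,\sup_{t>0}\,t\|u'(t)\|_2<+\infty.
\end{equation}
\item \emph{(Saturation)} We have $R(\ep)=o(1/|\log\ep|)$ if and only if $u_0$ is constant.
\end{enumerate}
\end{thm}

For example, let $\Omega=(-1,1)$ and $u_0(x)=\operatorname{sign}x$. Then $u(t)=(1-t)^+u_0$, and the limit in (\ref{th:limit}) is $(\log2)/\sqrt2$.

We now correct the time scale. For small $\ep$ the set $\{\sigma>0:\phieps(\sigma)<\phiep(\sigma)\}$ is an interval, and we define $\cep$ as the slope of $\phieps$ there. In Lemma~\ref{lemma:phi} we show that
\begin{equation}\label{th:cep}
\cep=1+\frac{\log2}{2|\log\ep|}+O\left(\frac1{|\log\ep|^2}\right).
\end{equation}
The corrected error is
$$\Rc(\ep):=\sup_{t\ge0}\|\uep(t)-u(\cep t)\|_2 .$$

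\begin{thm}[Sharp rate in the corrected time scale]\label{thm:BV}
Let $\Omega$ be a Lipschitz domain, and let $u_0\in BV(\Omega)\cap L^\infty(\Omega)$. There exists $C>0$ such that the following hold for all small $\ep$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item \emph{(Lipschitz domains)} $\Rc(\ep)\le C\sqrt{\ep|\log\ep|}$.
\item \emph{(Convex or smooth domains)} If $\Omega$ is convex or of class $C^{1,1}$, then $\Rc(\ep)\le C\sqrt\ep$.
\item \emph{(Optimality)} If $\mathcal H^{n-1}(J_{u_0})>0$, then $\Rc(\ep)\ge C^{-1}\sqrt\ep$.
\end{enumerate}
\end{thm}

For arbitrary data, the error and the modulus $\omega$ control each other.

\begin{thm}[Estimates for general data]\label{thm:L2}
Let $\Omega\subseteq\re^n$ be a Lipschitz domain, let $u_0\in L^2(\Omega)$, and let $\gamma:=1/(8n+7)$. There exist $C>0$ and $\ep_0>0$, depending only on $\Omega$ and on a bound for $\|u_0\|_2$, such that for every $\ep\in(0,\ep_0)$
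\begin{align}
\Rc(\ep)&\le2\,\omega(\ep^\gamma)+C\ep^\gamma,\label{th:upper}\\
\min\{R(\ep),\Rc(\ep)\}&\ge\omega(\ep^5)-\omega(\ep^6)-C\ep.\label{th:lower}
\end{align}
\end{thm}

Two questions remain open. We obtain no rate on extension domains that are not Lipschitz, and we do not know whether the logarithm in statement~(1) of Theorem~\ref{thm:BV} is needed on some Lipschitz domain.

A heuristic computation, not used in the proofs, explains the two rates. The approximating problem replaces a jump of height $J$ by a ramp with slope about $2/\ep$. The ramp has width $J\ep/2$, so its $L^2$ distance from the jump is of order $\sqrt\ep$. Its energy is
$$\frac{J\ep}2\,\phiep\left(\frac2\ep\right)\approx J\left(1+\frac{\log2}{2|\log\ep|}\right).$$
A jump is thus slightly more expensive than in the limit problem, and the evolution is faster by the same factor.

\section{Comparing gradient-flows with the total variation flow}\label{sec:comp}

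Throughout this section $\Omega\subseteq\re^n$ is a Lipschitz domain.

\begin{defn}\label{defn:int}
Let $a,\ep\in(0,1/2)$. An \emph{$(a,\ep)$-integrand} is a convex function $\psi\in C^1([0,+\infty))$ such that $\psi(0)=\psi'(0)=0$, $\psi(\sigma)\ge\ep\sigma^2/8$ for every $\sigma\ge0$, and for some $b\ge1/\ep$
\begin{itemize}
\item on $[0,a]$ the function $\psi$ is of class $C^2$, with $\max\psi''\le2\min\psi''$,
\item on $[a,b]$ we have $\psi'\equiv1$,
\item on $[b,+\infty)$ the function $\psi$ is of class $C^2$, with $\psi''\le\ep$.
\end{itemize}
\end{defn}

Given such a $\psi$, we set $\widetilde\psi(\sigma):=\int_0^\sigma\max\{1,\psi'(s)\}\,ds$, and
$$F(y):=\int_\Omega\psi(|\nabla y|)\,dx,\qquad G(y):=\int_\Omega\widetilde\psi(|\nabla y|)\,dx .$$
Both functionals are $+\infty$ outside $H^1(\Omega)$. They are convex and lower semicontinuous in $L^2(\Omega)$, and
\begin{equation}\label{FG}
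F\le G\le F+a|\Omega|,\qquad TV\le G,\qquad G(y)=TV(y)\ \mbox{ if }\|\nabla y\|_\infty\le1/\ep .
\end{equation}
We call $v$, $w$, $u$ the gradient-flows of $F$, $G$, $TV$, respectively, all starting from $u_0$.

\begin{thm}[Comparison]\label{thm:comp}
There exists $C_0$, depending only on $\Omega$, with the following property. Let $\psi$ be an $(a,\ep)$-integrand, and assume that $\|u_0\|_\infty+TV(u_0)\le M$, where $M\ge1$ and $C_0M\ep\le1$. Then
\begin{equation}\label{th:comp1}
\sup_{t\ge0}\|v(t)-u(t)\|_2^2\le C_0M^4\left(\ep|\log\ep|+a\right).
\end{equation}
If in addition $\Omega$ is convex or $C^{1,1}$, then
\begin{equation}\label{th:comp2}
\sup_{t\ge0}\|v(t)-u(t)\|_2^2\le C\left(\ep+a^{1+\theta}\right),\qquad\theta:=\frac1{18n+12},
\end{equation}
where $C$ depends only on $\Omega$ and $M$.
\end{thm}

\subsection{Standard facts}

Let $H$ be one of $F$, $G$, $TV$, and let $y$ be its gradient-flow starting from $u_0$. We use the following facts from~\cite[Chapter~III]{Bre}. The curve $y$ is continuous in $[0,+\infty)$ and locally Lipschitz in $(0,+\infty)$. For every $t>0$ we have $-y'(t)\in\partial H(y(t))$, that is
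\begin{equation}\label{EVI}
\langle y'(t),y(t)-z\rangle\le H(z)-H(y(t))\qquad\forall z\in L^2(\Omega).
\end{equation}
The function $t\mapsto\|y'(t)\|_2$ is nonincreasing, and
\begin{equation}\label{energy}
\|y'(t)\|_2\le\frac{\|u_0\|_2}t,\qquad H(y(s))-H(y(t))=\int_s^t\|y'(\tau)\|_2^2\,d\tau
\end{equation}
for $0<s\le t$, and also for $s=0$ if $H(u_0)<+\infty$. Integrating (\ref{EVI}) gives
\begin{equation}\label{EVI-int}
\tfrac12\|y(t)-z\|_2^2+tH(y(t))\le\tfrac12\|u_0-z\|_2^2+tH(z),
\qquad
\int_0^{\infty}\!H(y(t))\,dt\le\tfrac12\|u_0\|_2^2 .
\end{equation}

The three flows preserve the average and leave constants fixed. They are contractions in $L^2(\Omega)$, and also in $L^\infty(\Omega)$, because the subdifferentials are completely accretive (see~\cite{BC2,ACM}).

We also need the homogeneity estimate of P.~B\'enilan and M.~G.~Crandall~\cite{BC1}. The curve $\lambda^{-1}u(\lambda t)$ is the total variation flow starting from $\lambda^{-1}u_0$, so that $\|u(\lambda t)-u(t)\|_\infty\le2|1-\lambda^{-1}|\,\|u_0\|_\infty$. Hence
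\begin{equation}\label{BC}
\|u'(t)\|_\infty\le2\|u_0\|_\infty/t .
\end{equation}
Let $\overline u_0$ be the average of $u_0$, let $C_\Omega\ge1$ be a constant for the $L^1$ Poincar\'e inequality, and let $\|u_0\|_\infty\le M$. From (\ref{EVI}) with $z=\overline u_0$ we get $TV(u(t))\le2MC_\Omega t^{-1}\,TV(u(t))$. Therefore
\begin{equation}\label{extinction}
u(t)=\overline u_0\qquad\forall t\ge T_M:=3C_\Omega M .
\end{equation}

\subsection{Large gradients}

We start with the smoothing operators. The first construction below is the shrinking mollification of~\cite{EG}. For star-shaped domains see~\cite{BNS}.

\begin{lemma}\label{lemma:P}
There exist $K\ge1$, $h_0\in(0,1)$, and bounded linear operators $P_h$ on $L^2(\Omega)$, for $h\in(0,h_0]$, such that every $y\in BV(\Omega)\cap L^\infty(\Omega)$ satisfies
\begin{gather}
\|P_hy\|_\infty\le\|y\|_\infty,\qquad\|\nabla P_hy\|_\infty\le Kh^{-1}\|y\|_\infty,\label{P1}\\
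TV(P_hy)\le(1+Kh)\,TV(y),\qquad\|P_hy-y\|_1\le Kh\,TV(y),\label{P2}\\
\|P_hy-P_h^*y\|_1\le Kh\left(TV(y)+\|y\|_\infty\right).\label{P3}
\end{gather}
If $\Omega$ is convex or $C^{1,1}$, the operators can be chosen so that in addition
\begin{equation}\label{P4}
\|P_hy-P_h^*y\|_2\le Kh\|y\|_2\qquad\forall y\in L^2(\Omega).
\end{equation}
\end{lemma}

\step{Proof}
Every $y\in BV(\Omega)\cap L^\infty(\Omega)$ is the $L^2$ limit of Lipschitz functions $y_j$ with $\|y_j\|_\infty\le\|y\|_\infty$ and $TV(y_j)\to TV(y)$. So we may assume that $y$ is Lipschitz. Note also that (\ref{P4}) implies (\ref{P3}) with a larger $K$. Let $\rho\ge0$ be a smooth radial mollifier supported in the unit ball, and let $\rho_h(x):=h^{-n}\rho(x/h)$. All constants in this proof depend only on $\Omega$.

\step{Lipschitz domains}
There exist a finite open cover $\{U_i\}$ of $\overline\Omega$, vectors $X_i$, and $s_0>0$ such that $x+s(X_i+\xi)\in\Omega$ whenever $x\in\Omega\cap U_i$, $|\xi|\le1$, and $0\le s\le s_0$. Near the boundary, $X_i$ is a long inward vector in the vertical direction of a Lipschitz chart. Take nonnegative $\zeta_i\in C^\infty_c(U_i)$ with sum $1$ on $\overline\Omega$, and set
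$$X:=\sum_i\zeta_iX_i,\qquad\Phi_{h,\xi}(x):=x+h(X(x)+\xi).$$
The point $\Phi_{h,\xi}(x)$ is reached from $x$ by the successive displacements $h\zeta_i(x)(X_i+\xi)$. Hence, for small $h$ and $|\xi|\le1$, the map $\Phi=\Phi_{h,\xi}$ sends $\Omega$ into $\Omega$. It is a diffeomorphism of $\re^n$ with $D\Phi=I+O(h)$, and in particular $|\Omega\setminus\Phi(\Omega)|\le Ch$. We define
$$P_hy(x):=\int\rho(\xi)\,y(\Phi_{h,\xi}(x))\,d\xi=(\rho_h*y)(x+hX(x)).$$
Then (\ref{P1}) is clear. A change of variables gives $TV(y\circ\Phi)\le(1+Ch)TV(y)$. Integration along $s\mapsto\Phi_{s,\xi}(x)$ gives $\|y\circ\Phi-y\|_1\le Ch\,TV(y)$. Averaging in $\xi$ proves (\ref{P2}). Finally, if $\|g\|_\infty\le1$, then
\begin{align*}
\int_\Omega y\,(g\circ\Phi-g)&=\int_\Omega(y-y\circ\Phi)\,(g\circ\Phi)+\int_\Omega\big((yg)\circ\Phi-yg\big)\\
&\le Ch\left(TV(y)+\|y\|_\infty\right).
\end{align*}
After averaging, this bounds $\|P_h^*y-y\|_1$, and (\ref{P3}) follows.

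\step{Convex domains}
The Neumann heat semigroup $e^{t\Delta}$ is self-adjoint and Markovian. On a convex domain it satisfies the Bakry-\'Emery estimates
$$|\nabla e^{t\Delta}y|\le e^{t\Delta}|\nabla y|,\qquad\|\nabla e^{t\Delta}g\|_\infty\le(2t)^{-1/2}\|g\|_\infty$$
for $y$ Lipschitz and $g$ bounded. No smoothness of the boundary is needed, since $\overline\Omega$ is an $RCD(0,\infty)$ space (see~\cite{AGS,Sav}). In particular
$$\langle y-e^{t\Delta}y,g\rangle=\int_0^t\!\!\int_\Omega\nabla y\cdot\nabla e^{s\Delta}g\,dx\,ds\le\sqrt{2t}\;TV(y)\|g\|_\infty .$$
Thus $P_h:=e^{h^2\Delta}$ has all the required properties.

\step{Domains of class $C^{1,1}$}
Let $\nu$ be the unit normal, and let $N_h$ be the open $h$-neighborhood of $\partial\Omega$. Near the boundary we have bi-Lipschitz coordinates $x=\pi+s\nu(\pi)$, with $\pi\in\partial\Omega$, and we set $x^*:=\pi-s\nu(\pi)$. Recall that $|(\pi-\pi')\cdot\nu(\pi)|\le C|\pi-\pi'|^2$ on $\partial\Omega$. If $x$ and $z=\pi'+s'\nu(\pi')$ lie in $N_h$, then
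$$|x-z|^2-|x^*-z^*|^2=4(\pi-\pi')\cdot\big(s\nu(\pi)-s'\nu(\pi')\big)=O(h)\,|x-z|^2 .$$
So the reflection changes distances in $N_h$ by a factor $1+O(h)$, and the absolute value of its Jacobian is $j=1+O(h)$.

We extend $y$ to $\Omega\cup N_h$ by reflection, and define $P_hy$ as the convolution of the extension with $\rho_h$. Then (\ref{P1}) and the second inequality in (\ref{P2}) are standard. The kernel of $P_h$ is
$$k(x,z)=\rho_h(x-z)+j(z)\rho_h(x-z^*),$$
where the second term is present only for $x,z\in\Omega\cap N_h$. For such points $|z-x^*|=(1+O(h))|x-z^*|$. Since $\rho$ is radial, $|k(x,z)-k(z,x)|$ is at most $Ch^{1-n}$, and it vanishes for $|x-z|>3h$. Schur's test gives (\ref{P4}). Since $\int_\Omega k(x,z)\,dz=1$, we also get $\int_\Omega k(x,z)\,dx\le1+Ch$. Together with $|\nabla P_hy|\le(1+Ch)P_h|\nabla y|$, this proves the first inequality in (\ref{P2}).\qed

\begin{prop}\label{prop:large}
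Let $\|u_0\|_\infty+TV(u_0)\le M$ with $M\ge1$, and assume that $h:=KM\ep\le h_0$. Then
$$\|w(t)-u(t)\|_2^2\le CM^4\ep|\log\ep|\qquad\forall t\in[0,T_M].$$
If $\Omega$ is convex or $C^{1,1}$, the right-hand side can be replaced by $CM^3\ep$. The constant $C$ depends only on $\Omega$.
\end{prop}

\step{Proof}
Let $P:=P_h$. In place of the squared distance we consider
$$\mathcal D(t):=\tfrac12\|w\|_2^2+\tfrac12\|u\|_2^2-\langle w,Pu\rangle=\tfrac12\|w-u\|_2^2+\langle w,u-Pu\rangle .$$
Since $\|w\|_\infty\le M$ and $TV(u)\le M$, from (\ref{P2}) we have
\begin{equation}\label{D-dist}
\left|\mathcal D(t)-\tfrac12\|w(t)-u(t)\|_2^2\right|\le KM^2h .
\end{equation}
For almost every $t>0$,
$$\mathcal D'=\langle w',w-Pu\rangle+\langle u',u-Pw\rangle+\langle u',(P-P^*)w\rangle .$$
By (\ref{P1}) and the choice of $h$ we have $\|\nabla Pu\|_\infty\le1/\ep$, hence $G(Pu)=TV(Pu)$. Thus (\ref{EVI}), (\ref{FG}), and (\ref{P2}) give
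\begin{align*}
\langle w',w-Pu\rangle&\le G(Pu)-G(w)\le(1+Kh)TV(u)-TV(w),\\
\langle u',u-Pw\rangle&\le TV(Pw)-TV(u)\le(1+Kh)TV(w)-TV(u).
\end{align*}
The leading terms cancel in the sum, and we obtain
\begin{equation}\label{D'}
\mathcal D'\le Kh\big(TV(u)+TV(w)\big)+\langle u',(P-P^*)w\rangle .
\end{equation}
By (\ref{EVI-int}), the time integral of the first term is at most $Kh\|u_0\|_2^2\le CM^2h$.

If (\ref{P4}) holds, then (\ref{energy}) gives
$$\int_0^{T_M}\left|\langle u',(P-P^*)w\rangle\right|dt\le CMh\int_0^{T_M}\|u'\|_2\,dt\le CMh\,(T_MM)^{1/2}\le CM^2h .$$
Together with (\ref{D-dist}) and (\ref{D'}), this proves the bound $CM^3\ep$.

In the general case we apply (\ref{EVI-int}) to $w$ and $u$ with $z=Pu_0$. This function satisfies
\begin{equation}\label{Pu0}
G(Pu_0)=TV(Pu_0)\le CM,\qquad\|u_0-Pu_0\|_2^2\le2KM^2h .
\end{equation}
For $t\le h$ we find $\|w(t)-u(t)\|_2^2\le CM^2h$. For $t\ge h$ we find $TV(w(t))\le G(w(t))\le CM^2$. Now (\ref{BC}) and (\ref{P3}) yield
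$$\int_h^{T_M}\left|\langle u',(P-P^*)w\rangle\right|dt\le CM^3h\log(T_M/h)\le CM^4\ep|\log\ep| .$$
We conclude by integrating (\ref{D'}) from $h$ to $t$ and using (\ref{D-dist}).\qed

\subsection{Small gradients}

Let $A(\xi):=\psi'(|\xi|)\,\xi/|\xi|$, with $A(0)=0$. The next lemma is an interior estimate whose constants do not depend on $a$ or $\ep$. It is a variant of known results on the Sobolev regularity of the stress. We refer to~\cite{CM,GM} for the method, and to~\cite[Section~4]{BaF} for the results of Seregin and Bensoussan-Frehse in plasticity.

\begin{lemma}\label{lemma:reg}
Let $y\in H^1(\Omega)$ and $p:=A(\nabla y)$. Assume that $f\in L^2(\Omega)$ satisfies $\int_\Omega p\cdot\nabla\zeta=-\int_\Omega f\zeta$ for every $\zeta\in H^1(\Omega)$. Then $m:=(1-|p|)^+$ lies in $H^1_{loc}(\Omega)$, and for every $\chi\in C^\infty_c(\Omega)$
\begin{equation}\label{th:reg}
\frac14\int_\Omega\chi^2|\nabla m|^2\le\int_\Omega\left(\chi^2f^2+2f\,p\cdot\nabla(\chi^2)+D^2(\chi^2)\,p\cdot p\right).
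\end{equation}
\end{lemma}

\step{Proof}
For $\delta>0$, let $y_\delta$ minimize
$$z\mapsto F(z)+\tfrac\delta2\|\nabla z\|_2^2+\tfrac12\|z-y\|_2^2+\langle f,z\rangle .$$
Set $A_\delta(\xi):=A(\xi)+\delta\xi$ and $p_\delta:=A_\delta(\nabla y_\delta)$. Then $\dv p_\delta=f_\delta:=f+y_\delta-y$, in the same weak sense as above. We subtract the two equations and test with $y_\delta-y$. Since $A$ is monotone,
$$\|y_\delta-y\|_2^2+\delta\int_\Omega\nabla y_\delta\cdot(\nabla y_\delta-\nabla y)\le0 .$$
Hence $\|\nabla y_\delta\|_2\le\|\nabla y\|_2$ and $y_\delta\to y$ in $L^2(\Omega)$, so that $y_\delta\to y$ strongly in $H^1(\Omega)$. As $A$ is Lipschitz, the functions $p_\delta$, $f_\delta$, and $m_\delta:=(1-\psi'(|\nabla y_\delta|))^+$ converge in $L^2$ to $p$, $f$, and $m$. By lower semicontinuity, it is enough to prove (\ref{th:reg}) for these functions.

The map $A_\delta$ is Lipschitz and strongly monotone. Difference quotients therefore give $y_\delta\in H^2_{loc}(\Omega)$, and $p_\delta$, $m_\delta$ are of class $H^1_{loc}$. The identity
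\begin{equation}\label{identity}
\int_\Omega\chi^2\tr\big((Dp_\delta)^2\big)=\int_\Omega\left(\chi^2f_\delta^2+2f_\delta\,p_\delta\cdot\nabla(\chi^2)+D^2(\chi^2)\,p_\delta\cdot p_\delta\right)
\end{equation}
holds for every smooth vector field and its divergence, by two integrations by parts. By density it holds for $p_\delta$.

On each of the regions $\{|\xi|<a\}$, $\{a\le|\xi|\le b\}$, $\{|\xi|>b\}$, the map $A_\delta$ is the restriction of a $C^1$ map. Its differential there is symmetric, with radial eigenvalue $\psi''(|\xi|)+\delta$ and tangential eigenvalue $\psi'(|\xi|)/|\xi|+\delta$. By the chain rule and the locality of weak derivatives, $Dp_\delta=BS$ almost everywhere, where $S:=D^2y_\delta$ and $B$ is this positive definite differential. Therefore
$$\tr\big((Dp_\delta)^2\big)=\big|B^{1/2}SB^{1/2}\big|^2\ge\lambda_{\min}(B)^2|S|^2 .$$
Let $\mu:=\min_{[0,a]}\psi''$. Where $|\nabla y_\delta|<a$ we have $\lambda_{\min}(B)\ge\mu$ and $|\nabla m_\delta|\le2\mu|S|$. Elsewhere $m_\delta=0$, hence $\nabla m_\delta=0$ almost everywhere. In both cases $|\nabla m_\delta|^2\le4\tr((Dp_\delta)^2)$, and (\ref{identity}) gives the conclusion.\qed

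\begin{prop}\label{prop:small}
Let $u_0\in L^2(\Omega)$. Then
\begin{equation}\label{th:crude}
\|v(t)-w(t)\|_2^2\le2a|\Omega|\,t\qquad\forall t\ge0 .
\end{equation}
Moreover, for every $T\ge1$ there exists $C$, depending only on $\Omega$, $T$, and a bound for $\|u_0\|_2$, such that
\begin{equation}\label{th:fine}
\|v(t)-w(t)\|_2^2\le Ca^{1+\theta}\qquad\forall t\in[0,T].
\end{equation}
\end{prop}

\step{Proof}
Let $e:=v-w$. From (\ref{EVI}) and (\ref{FG}) we have
$$\langle e',e\rangle\le F(w)-F(v)+G(v)-G(w)\le a|\Omega| ,$$
which is the classical argument for (\ref{th:crude}). To improve it, we fix two parameters $r,\lambda\in(0,1)$.

\step{The velocities are close}
Let $y$ be $v$ or $w$, and let $H$ be the corresponding functional. For $t>0$ and $s\in(0,1)$ we set
$$d:=\frac{y(t+s)-y(t)}s,\qquad\alpha:=\frac1s\int_t^{t+s}\|y'(\tau)\|_2^2\,d\tau .$$
Jensen's inequality gives $\|d\|_2^2\le\alpha$. From (\ref{energy}), and (\ref{EVI}) with $z=y(t+s)$, we get $\alpha\le\langle y'(t),d\rangle$. Hence
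$$\|y'(t)-d\|_2^2\le\|y'(t)\|_2^2-\alpha\le\|y'(t)\|_2^2-\|y'(t+s)\|_2^2 .$$
The integral of the right-hand side over $t\ge r$ is at most $s\|u_0\|_2^2/r^2$. By (\ref{th:crude}), the difference quotients of $v$ and $w$ differ by at most $C\sqrt a/s$ for $t\le T$. Choosing $s=a^{1/3}$ we obtain
\begin{equation}\label{velocity}
\int_r^T\|e'(t)\|_2\,dt\le C\left(\frac{\sqrt s}r+\frac{\sqrt a}s\right)\le C\,\frac{a^{1/6}}r .
\end{equation}

\step{A pointwise bound on the dissipation}
Fix $t\in(0,T]$. Let $p:=A(\nabla v)$ and $\widetilde\Psi(\xi):=\widetilde\psi(|\xi|)$. The integral functional with integrand $\widetilde\Psi$ is continuous on $L^2(\Omega;\re^n)$. By the chain rule for subdifferentials~\cite[Chapter~I]{ET}, there exists $q\in L^2(\Omega;\re^n)$, with $q\in\partial\widetilde\Psi(\nabla w)$ almost everywhere, such that
\begin{equation}\label{weak}
\langle v',\zeta\rangle=-\int_\Omega p\cdot\nabla\zeta,\qquad\langle w',\zeta\rangle=-\int_\Omega q\cdot\nabla\zeta\qquad\forall\zeta\in H^1(\Omega).
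\end{equation}
Thus $\langle e',e\rangle=-\int_\Omega Q$, where $Q:=(p-q)\cdot\nabla e$. Setting $m:=(1-|p|)^+$, we claim that
\begin{equation}\label{Q}
Q\ge m\,(|\nabla e|-2a).
\end{equation}
Where $|\nabla v|\ge a$ we have $m=0$ and $p\in\partial\widetilde\Psi(\nabla v)$, so (\ref{Q}) follows from monotonicity. Where $|\nabla v|<a$ we have $m=1-|p|$, and
$$p\cdot\nabla e\ge|p|\,(|\nabla v|-|\nabla w|),\qquad
-q\cdot\nabla e\ge\widetilde\Psi(\nabla w)-\widetilde\Psi(\nabla v)\ge|\nabla w|-|\nabla v| .$$
Adding these gives $Q\ge m(|\nabla w|-|\nabla v|)\ge m(|\nabla e|-2a)$, as claimed.

Choose $\chi\in C^\infty_c(\Omega;[0,1])$ equal to $1$ at distance at least $r$ from $\partial\Omega$, with $|\nabla\chi|\le C/r$ and $|D^2\chi|\le C/r^2$. By (\ref{EVI-int}) with $z=0$ we have $\ep\|\nabla v\|_2^2\le8F(v)\le C/t$. Since $|p|\le1+\ep|\nabla v|$, this and (\ref{energy}) give $\|p\|_2+\|v'\|_2\le C/t$. Using that $\Omega$ is Lipschitz, and Lemma~\ref{lemma:reg} with $f=v'$, we obtain
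\begin{equation}\label{chi}
\int_\Omega(1-\chi)\le Cr,\qquad\int_\Omega|\nabla(\chi m)|\le\frac C{rt}.
\end{equation}

\step{Splitting along the level sets of the error}
We now show that
\begin{equation}\label{diff-ineq}
\langle e',e\rangle\le Ca\left(\frac{\|e'\|_2}\lambda+r+\frac{\lambda^{1/n}}{rt}\right).
\end{equation}
We may assume that $\int_\Omega Q\le0$. In this case (\ref{Q}) implies
\begin{equation}\label{m-grad}
\int_\Omega m|\nabla e|\le2a|\Omega| .
\end{equation}
For $k\in\mathbb Z$ let $\beta_k(s):=(1-|s/a-k|)^+$. Then $\sum_k\beta_k=1$, and $\sum_k|\beta_k'|\le2/a$ almost everywhere. We write
$$\langle e',e\rangle=\sum_kI_k,\qquad I_k:=-\int_\Omega\beta_k(e)\,Q .$$
We call $k$ \emph{heavy} if the set $\{\beta_k(e)>0\}$ has measure greater than $\lambda$, and \emph{light} otherwise.

There are at most $2|\Omega|/\lambda$ heavy indices. For each of them we use (\ref{weak}) with $\zeta=\int_{-\infty}^e\beta_k(s)\,ds$, which takes values in $[0,a]$. This gives $I_k=\langle e',\zeta\rangle\le a\|e'\|_1$. The heavy indices therefore contribute at most $Ca\|e'\|_2/\lambda$.

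For light indices we use the bound $I_k\le2a\int_\Omega m\beta_k(e)$, which follows from (\ref{Q}). The function $g_k:=\chi m\beta_k(e)$ lies in $W^{1,1}_0(\Omega)$ and vanishes outside a set of measure at most $\lambda$. By the H\"older and Sobolev inequalities, $\int_\Omega g_k\le C\lambda^{1/n}\int_\Omega|\nabla g_k|$. Hence
$$\sum_{k\ \mathrm{light}}\int_\Omega m\beta_k(e)\le\int_\Omega(1-\chi)+C\lambda^{1/n}\int_\Omega\left(|\nabla(\chi m)|+\frac2a\,m|\nabla e|\right).$$
Now (\ref{diff-ineq}) follows from (\ref{chi}) and (\ref{m-grad}).

\step{Conclusion}
We use (\ref{th:crude}) in $[0,r]$, and we integrate (\ref{diff-ineq}) for later times. By (\ref{velocity}),
$$\sup_{t\in[0,T]}\|e(t)\|_2^2\le Ca\left(r+\frac{a^{1/6}}{r\lambda}+\frac{\lambda^{1/n}}{r^2}\right).$$
Take $r:=a^\theta$ and $\lambda:=r^{3n}$. Then $a^{1/6}=r^{3n+2}$, and each term in the parentheses equals $a^\theta$.\qed

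\step{Proof of Theorem~\ref{thm:comp}}
The function $t\mapsto\|v(t)-\overline u_0\|_2$ is nonincreasing. By (\ref{extinction}), it is therefore enough to estimate $v-u$ in $[0,T_M]$. We write $v-u=(v-w)+(w-u)$. Proposition~\ref{prop:large} and (\ref{th:crude}) give (\ref{th:comp1}), while Proposition~\ref{prop:large} and (\ref{th:fine}) give (\ref{th:comp2}).\qed

\section{Proofs}\label{sec:proofs}

In this section $\ep$ is small, $\ell:=|\log\ep|$, and $\eta:=\ep\ell$.

\subsection{The convexified integrand}

\begin{lemma}\label{lemma:phi}
For small $\ep$ the slope $\cep$ is well defined and satisfies (\ref{th:cep}). Moreover $\psi:=\phieps/\cep$ is an $(a,\ep)$-integrand for some $a\le8\ep|\log\ep|$.
\end{lemma}

\step{Proof}
We have
$$\phiep'(\sigma)=\frac\sigma{\eta(1+\sigma^2)}+\frac{\ep\sigma}2,\qquad
\phiep''(\sigma)=\frac{1-\sigma^2}{\eta(1+\sigma^2)^2}+\frac\ep2 .$$
The function $(1-\sigma^2)(1+\sigma^2)^{-2}$ decreases from $1$ to $-1/8$ in $[0,\sqrt3]$, and then increases to $0$. So $\phiep$ is convex-concave-convex in $[0,+\infty)$, and $\sqrt3$ lies in the concave region. Moreover $\phiep'$ vanishes at $0$, is positive elsewhere, and tends to $+\infty$. The common tangent construction yields unique points $0<a<\sqrt3<b$ such that $\phieps=\phiep$ outside $(a,b)$, and $\phieps(\sigma)=\cep\sigma-d<\phiep(\sigma)$ in $(a,b)$. Here
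$$\cep=\phiep'(a)=\phiep'(b),\qquad0\le d\le\cep a .$$

The tangent line lies below $\phiep$, hence $\cep(2/\ep-\sqrt3)\le\phiep(2/\ep)=(2+o(1))/\ep$. In particular $\cep\le2$. From $\phiep'(a)\le2$ and $\phiep'(b)\le2$ we deduce that
$$a\le8\eta,\qquad d\le16\eta,\qquad\frac1{4\eta}\le b\le\frac4\ep .$$
Set $\beta:=\ep b/2\in[1/(8\ell),2]$. Multiplying the equality $\phiep(b)+d=b\,\phiep'(b)$ by $\ep$ we find
$$\beta^2=\frac1\ell\left(\frac12\log(1+b^2)-\frac{b^2}{1+b^2}\right)+\ep d=1+\frac{\log(2\beta)-1}\ell+O(\ep).$$
This shows first that $\beta\to1$, then that $\beta=1+O(1/\ell)$, and finally that
$$\beta=1+\frac{\log2-1}{2\ell}+O(\ell^{-2}).$$
Since $\cep=\phiep'(b)=\beta+(2\beta\ell)^{-1}+O(\ep)$, we obtain (\ref{th:cep}).

It remains to check Definition~\ref{defn:int}. We have $1<\cep\le2$ and $b\ge1/\ep$. Since $a\to0$, the function $\eta\phiep''$ tends to $1$ uniformly in $[0,a]$. For $\sigma\ge b$ we have $\phiep''(\sigma)\le\ep/2$. Finally $\phieps(\sigma)\ge\ep\sigma^2/4$, because the right-hand side is a convex minorant of $\phiep$.\qed

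\medskip

From now on $F$ and $v$ refer to this integrand $\psi$. Since $F=\Fep/\cep$, we have
\begin{equation}\label{clock}
\uep(t)=v(\cep t),\qquad\Rc(\ep)=\sup_{t\ge0}\|v(t)-u(t)\|_2 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:BV}}

\step{Upper bounds}
We apply Theorem~\ref{thm:comp} with $a\le8\ep\ell$. Statement~(1) follows from (\ref{th:comp1}). Statement~(2) follows from (\ref{th:comp2}), because $(\ep\ell)^{1+\theta}=o(\ep)$.

\step{Distance from a function with a jump}
Let $y\in BV(\Omega)\cap L^2(\Omega)$ satisfy $\mathcal H^{n-1}(J_y)>0$. We claim that there exists $c>0$ such that, for small $\ep$,
\begin{equation}\label{jump}
\|v(t)-y\|_2\ge c\sqrt\ep\qquad\forall t\ge\ep .
\end{equation}

We use (\ref{EVI-int}) with $z=Pu_0$ as in (\ref{Pu0}). Since $F\le G$, we find that $F(v(t))$ is bounded independently of $\ep$ for $t\ge\ep$. Hence there is a constant $L>0$ such that $\|\nabla v(t)\|_2\le L/\sqrt\ep$ for $t\ge\ep$.

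By the slicing theory of $BV$ functions~\cite[Section~3.11]{AFP}, there exists a unit vector $\xi$ such that the restriction of $y$ has a jump on a set of positive measure of lines parallel to $\xi$. If a $BV$ function $g$ of one variable has a jump of height $J$ at $s_0$, then
$$\lim_{h\to0^+}\frac1h\int_{s_0-h}^{s_0}|g(s+h)-g(s)|^2\,ds=J^2 .$$
Let $\Omega_h$ be the set of points $x$ such that the segment $[x,x+h\xi]$ lies in $\Omega$. By Fatou's lemma there exists $\kappa>0$ such that, for all small $h$,
$$\kappa\sqrt h\le\|y(\cdot+h\xi)-y\|_{L^2(\Omega_h)}\le2\|y-v(t)\|_2+\frac{hL}{\sqrt\ep} .$$
Choosing $h=\kappa^2\ep/(4L^2)$ proves (\ref{jump}) with $c=\kappa^2/(8L)$.

\step{Lower bound}
Since $TV(u_0)<+\infty$, the function $\|u'\|_2^2$ is integrable. Therefore
$$\|u(\ep)-u_0\|_2^2\le\ep\int_0^\ep\|u'(t)\|_2^2\,dt=o(\ep).$$
From (\ref{jump}) with $y=u_0$ we conclude that $\Rc(\ep)\ge\|v(\ep)-u(\ep)\|_2\ge(c-o(1))\sqrt\ep$.\qed

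\begin{rmk}
The error $\sqrt\ep$ is not confined to an initial layer, because (\ref{jump}) applies to $y=u(t)$ as long as $u(t)$ has a jump. For example, let $u_0$ be the characteristic function of a ball $B$ with $\overline B\subseteq\Omega$. Let $Z\in C^\infty_c(\Omega;\re^n)$ extend the outer normal to $B$, with $|Z|\le1$. Then $\dv Z\in\partial TV(u_0)$, and accretivity in $L^\infty(\Omega)$ gives $\|u(t)-u_0\|_\infty\le t\|\dv Z\|_\infty$. So the jump survives for a positive time.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm:L2}}

Here constants depend only on $\Omega$ and on a bound for $\|u_0\|_2$.

\step{Upper bound}
Let $\Lambda:=\ep^{-\gamma}$ and $y:=\Pi_\Lambda u_0$, so that $\|y\|_{H^1(\Omega)}\le C\Lambda$. Let $z_0$ be the truncation of $y$ at the levels $\pm N$, with $N:=\Lambda^{2n+1}$. Since $H^1(\Omega)$ embeds into $L^{2+2/n}(\Omega)$,
$$\|y-z_0\|_2^2\le N^{-2/n}\int_\Omega|y|^{2+2/n}\le C\Lambda^{-2}.$$
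Hence $\|u_0-z_0\|_2\le\omega(\ep^\gamma)+C\ep^\gamma$.

We also have $\|z_0\|_\infty+TV(z_0)\le M:=C\Lambda^{2n+1}$, and $M\ep\to0$. By (\ref{th:comp1}), the squared distance between the flows of $F$ and $TV$ starting from $z_0$ is at most
$$CM^4\ep\ell\le C\ep^{1-(8n+4)\gamma}\ell=C\ep^{3\gamma}\ell\le C\ep^{2\gamma}.$$
Both flows are contractions, so (\ref{clock}) gives $\Rc(\ep)\le2\|u_0-z_0\|_2+C\ep^\gamma$. This proves (\ref{th:upper}).

\step{Lower bound}
We look at a band of frequencies that, after a short time, has been damped by the approximating problem but not by the limit problem. Let $\Pi:=\Pi_{\ep^{-6}}-\Pi_{\ep^{-5}}$ and $\tau:=\ep^7$. By (\ref{EVI-int}) with $z=0$ we have $\ep\|\nabla\uep(\tau)\|_2^2\le C/\tau$. Therefore
$$\|\Pi\uep(\tau)\|_2\le\ep^5\|\nabla\uep(\tau)\|_2\le C\ep .$$
On the other hand, (\ref{EVI}) with $z=u(t)\pm\zeta$ gives
$$|\langle u'(t),\zeta\rangle|\le TV(\zeta)\le|\Omega|^{1/2}\|\nabla\zeta\|_2\qquad\forall\zeta\in H^1(\Omega).$$
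Thus $\|\Pi u'(t)\|_2\le C\ep^{-6}$, and $\|\Pi(u(s)-u_0)\|_2\le C\ep$ for every $s\le2\tau$. For these $s$,
$$\omega(\ep^5)-\omega(\ep^6)\le\|\Pi u_0\|_2\le\|u(s)-\uep(\tau)\|_2+C\ep .$$
Taking $s=\tau$ and $s=\cep\tau$ proves (\ref{th:lower}).\qed

\subsection{Proof of Theorem~\ref{thm:main}}

\step{The effect of the time change}
Let $V:=\sup_{t>0}t\|u'(t)\|_2$. By (\ref{energy}) we have $V\le\|u_0\|_2$. Since $\cep\to1^+$, for every $t>0$
\begin{equation}\label{time-change}
\frac{u(\cep t)-u(t)}{\cep-1}\to t\,u'(t)\qquad\mbox{in }L^2(\Omega).
\end{equation}
The norm of the left-hand side is at most $t\|u'(t)\|_2$, because $\|u'\|_2$ is nonincreasing. Hence its supremum over $t$ tends to $V$. Setting $W(\ep):=\sup_{t\ge0}\|u(\cep t)-u(t)\|_2$, from (\ref{th:cep}) and the triangle inequality we get
\begin{equation}\label{W}
\lim_{\ep\to0^+}\ell\,W(\ep)=\frac{\log2}2\,V,\qquad|R(\ep)-W(\ep)|\le\Rc(\ep).
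\end{equation}

\step{From regularity to the rate}
If $\omega(h)=O(1/|\log h|)$, then (\ref{th:upper}) gives $\Rc(\ep)=O(1/\ell)$, and (\ref{W}) gives $R(\ep)=O(1/\ell)$. This is one implication of statement~(1).

If $\omega(h)=o(1/|\log h|)$, then $\Rc(\ep)=o(1/\ell)$. Now (\ref{intro:exp}) follows from (\ref{time-change}) and (\ref{th:cep}), and (\ref{th:limit}) follows from (\ref{W}). This proves statement~(2).

\step{From the rate to regularity}
Let $\ep_j:=\ep^{(6/5)^j}$ for $j\ge0$, so that $\ep_j^6=\ep_{j+1}^5$. We apply (\ref{th:lower}) to each $\ep_j$ and sum over $j$. Since $\omega(h)\to0$ and $\sum_j(5/6)^j=6$, we obtain
$$\omega(\ep^5)\le\sum_{j\ge0}\big(R(\ep_j)+C\ep_j\big)\le\frac6{|\log\ep|}\,\sup_{0<\delta\le\ep}|\log\delta|\,\big(R(\delta)+C\delta\big).$$
Thus $R(\ep)=O(1/\ell)$ implies $\omega(h)=O(1/|\log h|)$, which completes the proof of statement~(1).

In the same way, $R(\ep)=o(1/\ell)$ implies $\omega(h)=o(1/|\log h|)$. In that case (\ref{th:limit}) applies and forces $V=0$, that is $u(t)\equiv u_0$. Then (\ref{EVI-int}) gives $TV(u_0)=0$, so $u_0$ is constant. Conversely, $R(\ep)=0$ for constant data. This proves statement~(3).\qed

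\end{document}
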